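\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rational roots of regular self-maps]{Rational roots of regular self-maps of semiabelian varieties}
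\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semiabelian variety over an algebraically closed field. Bell, Ghioca and Reichstein gave a sufficient condition for a dominant rational self-map of $G$ with a regular iterate to be regular. We replace it, in every characteristic, by a necessary and sufficient one: we determine the dominant regular self-maps $\Psi$ such that every rational map sharing an iterate with $\Psi$ is regular. We then classify all dominant rational self-maps of $G$ with a regular iterate, under no further hypothesis. In characteristic $0$ they are, up to isogeny, exactly the commuting products of a regular map and a birational map of finite order. In prime characteristic, rational roots of Frobenius maps also appear.
\end{abstract}

\maketitle

\section{Introduction}

There are two obvious reasons why a rational self-map may have a regular iterate: it may be regular already, or it may be birational of finite order. The composition of two commuting maps, one of each kind, also has a regular iterate. One would like to know how far these examples are from being the only ones, and when regularity of an iterate forces regularity of the map. Questions of this kind were studied by Silverman \cite{Sil} on the affine line and by Saleh \cite{Sal} on smooth complex projective surfaces.

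This paper concerns semiabelian varieties, that is, extensions
\begin{equation}\label{eq:ext}
0\longrightarrow T\longrightarrow G\stackrel{\rho}{\longrightarrow} A\longrightarrow 0
\end{equation}
of an abelian variety by a torus, over an algebraically closed field $K$. Let $\Phi\colon G\dra G$ be dominant, with a regular iterate $\Psi$. Bell, Ghioca and Reichstein \cite[Theorem~1.1]{BGR} proved that $\Phi$ is regular, provided that no iterate of $\Psi$ induces the identity or, in prime characteristic, a Frobenius map on a non-zero quotient of $G$. We find the exact condition on $\Psi$, and we describe all the maps $\Phi$ whether or not the condition holds.

Let $p$ be the characteristic exponent of $K$, so that $p=1$ in characteristic $0$. A \emph{weight} is an integer $q=p^a$ with $a\geqslant0$. Put $K_q=\{c\in K: c^q=c\}$; thus $K_1=K$, and $K_q=\F_q$ for $q>1$. A variety with a model over $K_q$ has a Frobenius endomorphism $F_q$, where $F_1$ is the identity. A morphism $\chi$ between semiabelian varieties is a translate of a homomorphism, which we denote by $\chi_0$.

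Let $\Psi\colon G\to G$ be dominant and regular. A \emph{$q$-quotient} of $\Psi$ is a surjective morphism $\chi\colon G\to B$, where $B$ is a semiabelian variety with a model over $K_q$, such that $\chi\circ\Psi=F_q\circ\chi$. A \emph{resonance} of $\Psi$, of weight $q$, is a pair $(\chi,\lambda)$ consisting of a non-constant $q$-quotient $\chi\colon G\to B$ and a non-constant homomorphism $\lambda\colon\Gm\to G$ with $\Psi_0(\lambda(t))=\lambda(t^q)$. We say that it is
\begin{itemize}
\item of \emph{type I} if $\chi_0\circ\lambda$ is constant;
\item of \emph{type II} if $B$ is the split torus $\Gm$ and $\chi_0(\lambda(t))=t^q$.
\end{itemize}

\begin{thm}\label{thm:criterion}
Let $\Psi$ be a dominant regular self-map of a semiabelian variety $G$ over an algebraically closed field. The following are equivalent.

\smallskip
\textup{(i)} Every dominant rational map $\Phi\colon G\dra G$ with $\Phi^m=\Psi^n$ for some $m,n\geqslant1$ is regular.

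\smallskip
\textup{(ii)} No iterate $\Psi^k$, $k\geqslant1$, has a resonance of type I or of type II.

\smallskip\noindent
If \textup{(ii)} fails, then for every $\ell\geqslant2$ prime to $p$ there is a map $\Phi$ sharing an iterate with $\Psi$ such that $\Phi^j$ is regular exactly when $\ell$ divides $j$.
\end{thm}

The hypothesis in \cite{BGR} excludes every non-constant $q$-quotient of every iterate of $\Psi$. Theorem~\ref{thm:criterion} shows that such a quotient matters only when it is matched by a cocharacter of the same weight, and even then it need not matter; see Remark~\ref{rem:examples}.

To state the classification, we name the constructions that occur in it. All self-maps below are dominant.
\begin{itemize}
\item A map $\Phi\colon G\dra G$ \emph{covers} $\Phi'\colon G'\dra G'$ if $\iota\circ\Phi=\Phi'\circ\iota$ for some isogeny $\iota\colon G\to G'$.

\item A \emph{periodic twist} is a map $\sigma\circ R=R\circ\sigma$, where $R$ is regular and $\sigma$ is birational of finite order.

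\item A map $\Phi\colon G\dra G$ is of \emph{Frobenius type} if there is a finite morphism
\[
(\varpi,\chi_1,\dots,\chi_r)\colon G\to C\times B_1\times\dots\times B_r\qquad(r\geqslant0)
\]
to a product of semiabelian varieties, with surjective components, such that $\Phi$ descends along $\varpi$ to a regular map, and along each $\chi_i$ to a rational map having an iterate equal to a Frobenius map $F_{q_i}$, $q_i>1$.

\item If $(\chi,\lambda)$ is a resonance of $\Psi$ of type I and weight $q$, and $f\in K_q(B)^\times$, then
\[
h(x)=x+\lambda\bigl(f(\chi(x))\bigr)
\]
is a \emph{shear} of $\Psi$. It is birational, with inverse given by $1/f$, and it commutes with $\Psi$ because $f\circ F_q=f^q$.
\end{itemize}

\begin{thm}\label{thm:class}
Let $\Phi$ be a dominant rational self-map of a semiabelian variety over an algebraically closed field $K$.

\smallskip
\textup{(a)} If $\operatorname{char}(K)=0$, then $\Phi$ has a regular iterate if and only if it covers a periodic twist.

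\smallskip
\textup{(b)} If $\operatorname{char}(K)>0$, then $\Phi$ has a regular iterate if and only if it covers a product map
\[
\Phi_1\times(h^{-1}\circ\Phi_2\circ h),
\]
where $\Phi_1$ is a periodic twist, $\Phi_2$ is of Frobenius type, and $h$ is a composition of shears of a regular iterate of $\Phi_2$.
\end{thm}

In (b) either factor may act on a point, and $h$ may be the identity. The isogeny cannot be omitted, and the statement of (a) is false in prime characteristic; see Section~\ref{ss:remclass}.

\subsection{Proof strategy}

To a rational map $\theta\colon G\dra G'$ between semiabelian varieties and a prime divisor $D\subset G$ we attach a cocharacter $\ord_D(\theta)$ of $G'$. It vanishes exactly when $\theta$ is defined at the generic point of $D$. For $G'=\Gm^N$, it is the vector of the orders along $D$ of the coordinates of $\theta$. Both theorems rest on the following two propositions, which produce the two members of a resonance.

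\begin{prop}\label{prop:order}
Let $\theta\colon G\dra G'$ satisfy $\theta\circ\Psi=\Psi'\circ\theta$, where $\Psi$ and $\Psi'$ are dominant regular self-maps of $G$ and $G'$. Let $D$ be a prime divisor with $\lambda=\ord_D(\theta)\neq0$. Then there are $k\geqslant1$ and a weight $q$ such that
\[
(\Psi^k)^*D=qD\qquad\text{and}\qquad(\Psi'_0)^k\circ\lambda=q\lambda.
\]
\end{prop}

\begin{prop}\label{prop:divisor}
Let $\Psi$ be a dominant regular self-map of $G$, and let $D$ be a prime divisor with $\Psi^*D=qD$, where $q$ is a weight. Then, for some $k\geqslant1$, the divisor $D$ is the pull-back of a divisor under a $q^k$-quotient of $\Psi^k$.
\end{prop}

These refine \cite[Propositions~1.2 and~1.3]{BGR}, and the plan of passing from the indeterminacy locus to a totally invariant divisor, and from there to a quotient, comes from that paper. What we add at this stage is the cocharacter $\lambda$, and the fact that a single weight governs $\lambda$, the multiplicity of $D$, and the quotient.

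We then show that $\Phi$ descends to a universal quotient in each weight. This leads quickly to Theorem~\ref{thm:criterion}. For Theorem~\ref{thm:class} we split $\Phi$, up to isogeny, into two factors. On the first, $\Psi$ is unipotent, and the binomial series gives a regular root of $\Psi$ commuting with $\Phi$. The second factor is regular in characteristic $0$. In prime characteristic we find the shears by an averaging argument.

\subsection{Notational conventions}

Semiabelian varieties are written additively, except for $\Gm$ and its powers. The letters $T$, $A$ and $\rho$ always refer to \eqref{eq:ext}. We put $X_*(G)=\Hom(\Gm,G)$ and $X^*(T)=\Hom(T,\Gm)$. For a morphism $\chi$, we write $\chi_*$ for the map induced by $\chi_0$ on cocharacters, and $\ker\chi$ for the kernel of $\chi_0$. Kernels and stabilizers are taken scheme-theoretically. A surjective morphism between semiabelian varieties is faithfully flat, and a dominant regular self-map is finite and surjective.

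\subsection{Structure of the paper}

Section~\ref{sec:remarks} compares our results with earlier work and gives examples. Section~\ref{sec:prelim} introduces the divisor of a rational map. The two propositions are proved in Section~\ref{sec:props}, Theorem~\ref{thm:criterion} in Section~\ref{sec:criterion}, and Theorem~\ref{thm:class} in Section~\ref{sec:class}.

\section{Motivating remarks}\label{sec:remarks}

\subsection{Remarks on Theorem~\ref{thm:criterion}}

\begin{remark}\label{rem:char0}
In characteristic $0$ the criterion can be read off from two subgroups. Let $S$ be the largest subtorus fixed pointwise by an iterate of $\Psi_0$. Let $H$ be the smallest semiabelian subvariety such that an iterate of $\Psi$ induces the identity on $G/H$. A resonance of an iterate consists of a non-zero quotient of $G/H$ and a non-zero cocharacter of $S$. Hence condition (i) holds in exactly the following cases:
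\begin{itemize}
\item $H=G$;
\item $S=0$;
\item $\dim S=\dim G/H=1$, and $S\cap H$ is finite and non-zero.
\end{itemize}
The first case is \cite[Theorem~1.1(a)]{BGR}.
\end{remark}

\begin{remark}\label{rem:examples}
In characteristic $0$, let $\Psi(x,y)=(x,xy^d)$ on $\Gm^2$, with $d\geqslant2$. Here $H=\{x=1\}$ and $S=\{xy^{d-1}=1\}$, so (i) holds if and only if $d\geqslant3$. Through the isogeny $(x,y)\mapsto(x,xy^{d-1})$, the map $\Psi$ covers $(x,z)\mapsto(x,z^d)$, which has the same square as the non-regular map $(x,z)\mapsto(1-x,z^d)$. Thus (i) is not invariant under isogeny.

In prime characteristic, let $E$ be an elliptic curve over $\F_p$, let $c\in K^\times$ have infinite order, and let $\Psi(x,t)=(F_p(x),ct)$ on $E\times\Gm$. The projection to $E$ is a $p$-quotient, so \cite{BGR} does not apply. But $\Psi_0$ fixes every cocharacter, and no iterate has a non-constant $1$-quotient. Hence (i) holds.
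\end{remark}

\begin{remark}
A $q$-quotient must be allowed to move the origin. In prime characteristic, take $c\in K^\times$ of infinite order and $\Phi(x)=c^{1-p}x^p+c$ on $\Gm$. This map is not regular, while $\Phi^{pk}(x)=c^{1-q}x^q$ with $q=p^{pk}$. As $\Phi^{pk}(1)$ has infinite order, no non-constant \emph{homomorphism} intertwines $\Phi^{pk}$ with the identity or with a Frobenius map. The hypothesis of \cite[Theorem~1.1(b)]{BGR} should therefore be read up to conjugation by translations, as it is in the proof given there.
\end{remark}

\begin{remark}
Like the hypothesis in \cite{BGR}, condition (i) concerns all iterates of $\Psi$ at once. It is not a statement about the roots of one fixed iterate. For example, in characteristic $0$ all roots of $x\mapsto-x$ on $\Gm$ are regular, although its square has non-regular roots.
\end{remark}

\subsection{Remarks on Theorem~\ref{thm:class}}\label{ss:remclass}

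\begin{remark}
The isogeny is needed. On $\Gm^2$ let
\[
\Phi(x,y)=\Bigl(\frac1x,\frac{1+x}{y}\Bigr),\qquad\text{so that}\qquad\Phi^2(x,y)=\Bigl(x,\frac yx\Bigr).
\]
Let $U$ be the unipotent matrix of $\Phi^2$. If $\Phi$ were a periodic twist $\sigma\circ R$, the matrix $M$ of $R$ would satisfy $M^{2n}=U^n$ for some $n\geqslant1$. Since $M$ commutes with $U^n$, we would have $M=\pm U^b$ with $b\in\Z$, and then $2b=1$. On the other hand, through $(x,y)\mapsto(x,y^2)$ the map $\Phi$ covers the periodic twist given by
\[
R(x,z)=\Bigl(x,\frac zx\Bigr),\qquad\sigma(x,z)=\Bigl(\frac1x,\frac{(1+x)^2}{xz}\Bigr).
\]
\end{remark}

\begin{remark}
The statement of (a) fails in prime characteristic. Following \cite[Remark~2.3]{BGR}, consider $\Phi(x)=x^p+c$ on $\Gm$, now with $c\in\overline{\F}_p^{\times}$ and $c^{(p-1)^2}\neq1$. Some iterate of $\Phi$ is a Frobenius map. Suppose that $\Phi$ covers a periodic twist $\Phi'=\sigma\circ R$ through $x\mapsto x^n$; we may take $n>0$. As $\Phi$ has a single zero, $n$ is a power of $p$, and $\Phi'(z)=z^p+c^n$. The map $R$ has degree $p$, so $R(z)=bz^{\pm p}$. It commutes with $\Phi'$ only if the sign is positive, $b^{p-1}=1$ and $bc^{n(p-1)}=1$. This contradicts the choice of $c$.
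\end{remark}

\subsection{Remarks on the proofs}

\begin{remark}
Invariant subvarieties of semiabelian varieties were classified, up to isogeny, by Pink and Roessler \cite{PR}, and \cite{BGR} relies on their theorem. Proposition~\ref{prop:divisor} is a precise form of a special case of that classification. We need to control the weight and the inseparability, so we prove it directly. The proof uses the polarization and the Newton polytope of a divisor, as in Alexeev's theory of semiabelic pairs \cite{Ale}. The splitting of a regular map in Section~\ref{ss:split} is a standard device; see \cite{GS}. For diagonal maps of the plane, shears appear in the centralizers computed by Blanc and D\'eserti \cite{BD}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

We use three standard facts.
\begin{itemize}
\item[(F1)] A morphism between semiabelian varieties is a translate of a homomorphism \cite[\S5.4]{Bri}.
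\item[(F2)] A rational map from a smooth variety to a smooth algebraic group is regular if it is defined in codimension $1$ \cite[\S4.4, Theorem~1]{BLR}.
\item[(F3)] We have $\rho_*\cO_G=\bigoplus_{\eta\in X^*(T)}P_\eta$, where $P_\eta$ is the sheaf of $\eta$-eigenfunctions. The map $\eta\mapsto P_\eta$ is a homomorphism $X^*(T)\to\Pic^0(A)$, and it classifies the extension \eqref{eq:ext} \cite[Chapter~VII]{Ser}. The map $\rho^*\colon\Pic(A)\to\Pic(G)$ is surjective, and its kernel consists of the $P_\eta$.
\end{itemize}
The last assertion holds because $G$ is the complement of the coordinate hyperplanes in a direct sum of line bundles over $A$.

Let $L\supset K$ be a field. By a valuation we mean a valuation $\nu\colon L^\times\to\Z$ that is trivial on $K$; it need not be surjective. Let $\cO_\nu$ be its ring. Since $A$ is proper and $\rho$ is Zariski-locally trivial,
\[
G(L)=T(L)+G(\cO_\nu),\qquad T(L)\cap G(\cO_\nu)=T(\cO_\nu).
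\]
So there is a unique homomorphism $G(L)\to X_*(G)$, again denoted by $\nu$, which vanishes on $G(\cO_\nu)$ and satisfies $\nu(\lambda(f))=\nu(f)\lambda$ for $\lambda\in X_*(G)$ and $f\in L^\times$. Its kernel is $G(\cO_\nu)$. By uniqueness, it is compatible with homomorphisms of semiabelian varieties and with restriction of $\nu$ to a subfield.

A rational map $\theta\colon G\dra G'$ is a point of $G'(K(G))$. We define
\[
\dv\theta=\sum_D D\otimes\ord_D(\theta)\in\operatorname{Div}(G)\otimes X_*(G'),
\]
where $D$ runs over the prime divisors of $G$. The finitely many $D$ with $\ord_D(\theta)\neq0$ are the \emph{components} of $\dv\theta$.

\begin{lemma}\label{lem:div}
Let $\theta\colon G\dra G'$ be a rational map between semiabelian varieties.

\smallskip
\textup{(a)} The map $\theta$ is regular if and only if $\dv\theta=0$.

\smallskip
\textup{(b)} For a morphism $\chi\colon G'\to G''$ and a valuation $\nu$ of $K(G)$, we have $\nu(\chi\circ\theta)=\chi_*\nu(\theta)$. If $\chi$ is finite, then $\dv(\chi\circ\theta)$ and $\dv\theta$ have the same components.

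\smallskip
\textup{(c)} For a surjective morphism $\chi\colon G''\to G$, we have $\dv(\theta\circ\chi)=\chi^*\dv\theta$.

\smallskip\noindent
In particular, if $\Phi$ covers $\Phi'$, then $\Phi^j$ is regular if and only if $(\Phi')^j$ is regular.
\end{lemma}

\begin{proof}
Part (a) is (F2). Part (b) follows from compatibility with homomorphisms, since $\nu$ kills constant maps and $\chi_*$ is injective for finite $\chi$. For (c), let $D''$ be a prime divisor of $G''$. As $\chi$ is flat, either $D''$ dominates $G$, and $\ord_{D''}$ is trivial on $K(G)$; or $D''$ occurs in $\chi^*D$ for a unique prime divisor $D$, with some multiplicity $e$, and $\ord_{D''}$ restricts to $e\ord_D$. Now use compatibility with restriction.
\end{proof}

\begin{lemma}\label{lem:equiv}
Let $H\subset G$ be a semiabelian subvariety that stabilizes every component of $\dv\theta$. Then there is a homomorphism $\varphi\colon H\to G'$ such that
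\[
\theta(x+y)=\theta(x)+\varphi(y)\qquad(x\in G,\ y\in H).
\]
If $N\subset H$ and $N'\subset G'$ are subgroup schemes with $\varphi(N)\subset N'$, then $\theta$ descends to a rational map $G/N\dra G'/N'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:div}(c), the map $(x,y)\mapsto\theta(x+y)-\theta(x)$ on $G\times H$ has divisor $0$, so it is regular. It vanishes on $G\times\{0\}$, so by (F1) it is a homomorphism depending only on $y$. It follows that the domain $U$ of $\theta$ is $H$-stable, and that the formula is an identity of morphisms on $U\times H$. Restricting it to $U\times N$ gives the last assertion.
\end{proof}

\section{Proofs of Propositions~\ref{prop:order} and~\ref{prop:divisor}}\label{sec:props}

\subsection{Proof of Proposition~\ref{prop:order}}

Lemma~\ref{lem:div} gives
\begin{equation}\label{eq:eigen}
(\Psi^k)^*\dv\theta=(\Psi'_*)^k\dv\theta\qquad(k\geqslant1).
\end{equation}
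Since $\Psi'_*$ is injective, the union $Z$ of the components of $\dv\theta$ satisfies $\Psi^{-1}(Z)=Z$. The preimage of each component is a non-empty union of components, and the preimages of distinct components have no component in common. So $\Psi^{-1}$ permutes the components, and $(\Psi^k)^*D=qD$ for some positive integers $k$ and $q$.

The map $\Psi^k$ is a purely inseparable isogeny followed by an \'etale map. Hence its ramification index $q$ is a power of $p$. Comparing the coefficients of $D$ in \eqref{eq:eigen} completes the proof. \qed

\subsection{Reducing Proposition~\ref{prop:divisor} to the case of a trivial stabilizer}

Let $F\colon G\to G^{(q)}$ be the relative Frobenius, which is the identity if $q=1$. Then
\[
\Psi^*D=qD=F^*D^{(q)}.
\]
For a surjective morphism $\chi$ and an effective divisor $E$ on its target, faithful flatness gives $\Stab(\chi^*E)=\chi_0^{-1}(\Stab E)$. With $N=\Stab(D)$ we obtain
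\[
\Psi_0^{-1}(N)=F^{-1}(N^{(q)})\supset N.
\]
So $\Psi$ descends to $G/N$. The divisor $D$ is the pull-back of the prime divisor $D/N$, which has trivial stabilizer and satisfies the same hypothesis. We may therefore assume that $N=0$.

Then $\ker\Psi=\ker F$, and hence
\begin{equation}\label{eq:tau}
\Psi=\tau\circ F,\qquad\tau^*D=D^{(q)},
\end{equation}
for an isomorphism of varieties $\tau\colon G^{(q)}\to G$. The same holds for each pair $(\Psi^k,q^k)$ in place of $(\Psi,q)$.

\subsection{Two invariants of the divisor}

By (F3), $\cO_G(D)\simeq\rho^*M$ for a line bundle $M$ on $A$. A section cutting out $D$ is then a finite sum
\[
s=\sum_{\eta\in\Sigma}s_\eta,\qquad0\neq s_\eta\in H^0(A,M\otimes P_\eta),\qquad\Sigma\subset X^*(T).
\]
By (F1), units on $G$ are eigenfunctions of $T$. So another choice of $M$ and of the isomorphism only multiplies $M$ by some $P_\eta$ and translates $\Sigma$. Thus the homomorphism $\phi_M\colon A\to A^\vee$ and the finite set $\Sigma-\Sigma$ depend only on the pair $(G,D)$. They do not change when $D$ is translated.

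\begin{claim}\label{cl:ample}
The set $\Sigma-\Sigma$ spans $X^*(T)\otimes\Q$, and $M$ is ample.
\end{claim}

\begin{proof}
The subgroup of $T$ killed by $\Sigma-\Sigma$ stabilizes $D$. This proves the first assertion.

Let $E_\eta\subset A$ be the divisor of $s_\eta$, and let $A_1$ be the reduced identity component of $\ker\phi_M$. The bundle $\cO_A(E_\eta)$ is algebraically trivial on every coset of $A_1$. So each coset lies in $E_\eta$ or is disjoint from it, and $A_1$ stabilizes each component of $E_\eta$.

Put $H=\rho^{-1}(A_1)$ and fix $\eta_0\in\Sigma$. The rational function $r_\eta=s_\eta/s_{\eta_0}$ on $G$ has divisor $\rho^*(E_\eta-E_{\eta_0})$. By Lemma~\ref{lem:equiv}, it is an eigenfunction for a character $c_\eta$ of $H$. Since
\[
D=\dv\Bigl(\sum_\eta r_\eta\Bigr)+\rho^*E_{\eta_0},
\]
every $K$-point of $\bigcap_\eta\ker c_\eta$ stabilizes $D$. Therefore $H$ maps to a torus with finite kernel, which forces $A_1=0$. So $\ker\phi_M$ is finite. As $M\otimes P_{\eta_0}$ is effective, it is ample \cite[\S6, Application~1]{Mum}, and so is $M$.
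\end{proof}

\subsection{Conclusion of the proof of Proposition~\ref{prop:divisor}}

Identify $T^{(q)}$ with $T$, so that $F|_T=[q]$. By \eqref{eq:tau}, the automorphism $\tau_0|_T$ permutes $\Sigma-\Sigma$. It has finite order by Claim~\ref{cl:ample}.

Fix a large integer $n$ prime to $p$. The endomorphism $\Psi_A$ of $A$ induced by $\Psi_0$ is bijective on $K$-points, so it permutes $A[n]$. After replacing $(\Psi,q)$ by some $(\Psi^k,q^k)$, we may assume that $\Psi_0|_T=[q]$ and that $\Psi_A$ fixes $A[n]$ pointwise. Choose a basis $\mathbf e$ of $A[n]$. Then $\tau_0$ induces an isomorphism
\begin{equation}\label{eq:triple}
(A,\phi_M,\mathbf e)^{(q)}\longrightarrow(A,\phi_M,\mathbf e)
\end{equation}
of polarized abelian varieties with level $n$ structure. Such a triple has no non-trivial automorphism \cite[\S21, Theorem~5]{Mum}. For $n$ large in terms of the dimension and the degree of the polarization, these triples have a fine moduli scheme \cite[Theorem~7.9]{GIT}.

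Suppose that $q=1$. Then $\Psi_A=\id$, so $\Psi_0-\id$ factors through a homomorphism $A\to T$ and is zero. Thus $\Psi$ is a translation preserving $D$. Hence $\Psi=\id$, and the identity of $G$ is the required quotient.

Suppose that $q>1$. By \eqref{eq:triple}, the moduli point of the triple is $\F_q$-rational, so the triple has a model over $\F_q$. As there are no non-trivial automorphisms, \eqref{eq:triple} is the identification given by this model. In other words, $\Psi_A=F_q$. Since $\Psi_0|_T=[q]$, we get
\[
F_q^*P_\eta\simeq P_\eta^{\otimes q}\simeq F_q^*P_\eta^{(q)}.
\]
So the point $P_\eta$ of $A^\vee$ is killed by the isogeny $F_q^*\circ(F_{q,A^\vee}-\id)$. It is therefore torsion, and defined over a finite field.

After a further iteration, (F3) gives a model of $G$ over $\F_q$ that extends the model of $A$ by the split torus. Then $\Psi_0-F_q$ factors through a homomorphism $A\to T$, so $\Psi_0=F_q$. Finally, $F_q-\id$ is surjective, so $\Psi$ has a fixed point $a$. The isomorphism $x\mapsto x-a$ is the required quotient. \qed

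\section{Proof of Theorem~\ref{thm:criterion}}\label{sec:criterion}

\subsection{Key lemma}

For a dominant regular map $\Psi\colon G\to G$ and a weight $q$, consider the field
\[
L_q=\{f\in K(G): f\circ\Psi^j=f^{q^j}\text{ for some }j\geqslant1\}.
\]

\begin{lemma}\label{lem:univ}
There are $k\geqslant1$ and a $q^k$-quotient $\pi\colon G\to B$ of $\Psi^k$, possibly constant, with the following properties.

\smallskip
\textup{(a)} For every $j\geqslant1$, every $q^j$-quotient of $\Psi^j$ factors through $\pi$. Every prime divisor $D$ with $(\Psi^j)^*D=q^jD$ equals $\pi^*E$ for a prime divisor $E$ of $B$.

\smallskip
\textup{(b)} The field $L_q$ consists of the functions $g\circ\pi$ with $g\in K_{q^j}(B)$ for some multiple $j$ of $k$.

\smallskip
\textup{(c)} If $\Phi\colon G\dra G$ is dominant and $\Phi^m=\Psi$, then there is a dominant map $\Theta\colon B\dra B$ with $\pi\circ\Phi=\Theta\circ\pi$ and $\Theta^{mk}=F_{q^k}$.
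\end{lemma}

We call $\pi$ the \emph{universal quotient} of $(\Psi,q)$. Neither $\pi$ nor $L_q$ changes when $(\Psi,q)$ is replaced by $(\Psi^j,q^j)$.

\begin{proof}
(a) Let $\chi$ and $\chi'$ be two such quotients; we may assume that they belong to the same $j$. The image of $(\chi,\chi')$ is a coset of a semiabelian subvariety and is stable under $F_{q^j}$. It is therefore defined over $K_{q^j}$, and it has a $K_{q^j}$-point, by Lang's theorem if $q>1$. Taking this point as origin gives a $q^j$-quotient with kernel $\ker\chi\cap\ker\chi'$. By the Noetherian property there is a quotient $\pi$ with smallest kernel, and all the others factor through it. The assertion on divisors follows from Proposition~\ref{prop:divisor}.

(b) Let $f\in L_q$ be non-constant, and let $c$ lie in the infinite set $\bigcup_jK_{q^j}$. Then $f-c\colon G\dra\Gm$ intertwines some $\Psi^j$ with $t\mapsto t^{q^j}$. By Proposition~\ref{prop:order} and (a), the divisors of zeros and of poles of $f-c$ are pulled back from $B$. So they are stable under $N=\ker\pi$.

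Let $U$ be the complement of the polar divisor of $f$. The regular function $f(x+y)-f(x)$ on $U\times N$ vanishes on $f^{-1}(c)\times N$ for infinitely many $c$. These fibres have dense union in the reduced scheme $U$. So the function is zero, as one sees by expanding it locally in a $K$-basis of the functions on $N$. Thus $f=g\circ\pi$ for some $g\in K(B)$. To finish, note that $g\circ F_{q^j}=g^{q^j}$ holds exactly when $g$ is defined over $K_{q^j}$.

(c) By (b), the field $\pi^*K(B)$ is generated by $K$ and $L_q$. Since $\Phi$ commutes with $\Psi$, we have $\Phi^*L_q\subset L_q$. So $\Phi$ descends to a map $\Theta$, and $\Theta^{mk}\circ\pi=\pi\circ\Psi^k=F_{q^k}\circ\pi$.
\end{proof}

\subsection{From a non-regular root to a resonance}

Suppose that (i) fails. After replacing $\Psi$ by an iterate, we have $\Psi=\Phi^m$ with $\Phi$ not regular. Let $D$ be a component of $\dv\Phi$, and put $\lambda=\ord_D(\Phi)$. Iterating further, we may assume by Proposition~\ref{prop:order} that
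\[
\Psi^*D=qD,\qquad\Psi_*\lambda=q\lambda,
\]
and that Lemma~\ref{lem:univ} holds with $k=1$. Thus $D=\pi^*E$; in particular, $B\neq0$.

Let $C\subset B$ be the image of $\pi_0\circ\lambda$. The map $F_q$ acts on $C$ as $[q]$, so $C$ is defined over $K_q$. If $C\neq B$, then the quotient $G\to B/C$ and $\lambda$ form a resonance of type~I.

Suppose that $C=B$. Then $B=\Gm$, with $F_q(t)=t^q$, and $E$ is a point $b$. The rational function $\Theta$ of Lemma~\ref{lem:univ}(c) has $m$-th iterate $t\mapsto t^q$. So it is injective on $\mathbb P^1(K)$, and its degree $d$ divides $q$. It has one zero and one pole, each of order $d$. In $X_*(\Gm)=\Z$, Lemma~\ref{lem:div} gives
\[
0\neq\pi_*\lambda=\ord_D(\pi\circ\Phi)=\ord_D(\Theta\circ\pi)=\ord_b(\Theta).
\]
Hence $\pi_*\lambda=\pm d$, and $(\pi,\pm(q/d)\lambda)$ is a resonance of type~II. This proves that (ii) implies (i).

\subsection{From a resonance to a non-regular root}

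Suppose that (ii) fails, and fix $\ell\geqslant2$ prime to $p$. If $(\chi,\lambda)$ is a resonance of $\Psi$ of weight $q$, then $(\chi,q^{k-1}\lambda)$ is a resonance of $\Psi^k$ of weight $q^k$ and of the same type. So we may assume that $\Psi$ itself has a resonance $(\chi,\lambda)$ of type I or II, and we may iterate freely. Let $B$ be the target of $\chi$.

\smallskip
\emph{Type I.} A surjective homomorphism of semiabelian varieties is surjective on torsion points. Choose a torsion point $\epsilon\in G$ such that $b=\chi_0(\epsilon)$ has order $\ell$. The $\Psi_0$-orbit of $\epsilon$ is finite, and $F_q$ preserves orders of points. So, replacing $\epsilon$ by a point of its orbit and $\Psi$ by an iterate, we may assume that $\Psi_0(\epsilon)=\epsilon$. Then $b\in B(K_q)$, and the translation $t_\epsilon$ commutes with $\Psi$.

Choose $f\in K_q(B)^\times$, regular at the multiples of $b$, with $f(0)=0$ and $f(jb)=1$ for $0<j<\ell$. Let $h$ be the corresponding shear, and put
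\[
\sigma=h^{-1}\circ t_\epsilon\circ h,\qquad\Phi=\sigma\circ\Psi.
\]
Then $\Phi^j=\sigma^j\circ\Psi^j$, where
\[
\sigma^j(x)=x+j\epsilon+\lambda\left(\frac{f(\chi(x))}{f(\chi(x)+jb)}\right).
\]
If $\ell\mid j$, this is a translation. If $\ell\nmid j$, the function $f(y)/f(y+jb)$ vanishes at $0$, so its divisor is non-zero, and $\Phi^j$ is not regular by Lemma~\ref{lem:div}. Finally, $\Phi^n=\Psi^n$ when $n$ is the order of $\epsilon$.

\smallskip
\emph{Type II.} After iterating, $K_q$ contains a primitive $\ell$-th root of unity $\zeta$. Put $\mu_j(t)=1+\zeta^j(t-1)$; these maps commute with $t\mapsto t^q$. Define
\[
\Phi(x)=\Psi(x)+\lambda\left(\frac{\mu_1(\chi(x))}{\chi(x)}\right).
\]
Since $\chi(x+\lambda(t))=\chi(x)t^q$, induction on $j\geqslant1$ gives
\[
\chi(\Phi^j(x))=\mu_j(\chi(x))^{q^j},\qquad
\Phi^j(x)=\Psi^j(x)+q^{j-1}\lambda\left(\frac{\mu_j(\chi(x))}{\chi(x)}\right).
\]
Thus $\Phi^\ell=\Psi^\ell$, and $\Phi$ is dominant. If $\ell\nmid j$, then $\mu_j(t)/t$ vanishes at the point $1-\zeta^{-j}$ of $\Gm$, so $\Phi^j$ is not regular. This completes the proof of Theorem~\ref{thm:criterion}. \qed

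\section{Proof of Theorem~\ref{thm:class}}\label{sec:class}

A periodic twist clearly has a regular iterate. If $\Phi$ is of Frobenius type, then $(\varpi,\chi_1,\dots,\chi_r)\circ\Phi^m$ is regular for some $m$, so $\Phi^m$ is regular by Lemma~\ref{lem:div}. Conjugation by shears of a regular iterate does not change that iterate. Together with the last assertion of Lemma~\ref{lem:div}, this proves the ``if'' direction in both parts.

For the converse, let $\Psi=\Phi^m$ be regular. We may replace $m$ by a multiple, and $\Phi$ by a map that it covers.

\subsection{Splitting off the unipotent part}\label{ss:split}

The ring $\End(G)$ is a free $\Z$-module of finite rank, so $\Psi_0$ has a monic minimal polynomial over $\Z$. After increasing $m$, this polynomial is $(t-1)^aP(t)$, where no root of $P$ is a root of unity. Put
\[
G_1=P(\Psi_0)(G),\quad G_2=(\Psi_0-\id)^a(G),\quad G'=G/G_2,\quad G''=G/G_1.
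\]
As $(t-1)^a$ and $P$ are coprime, $G\to G'\times G''$ is an isogeny. The endomorphism induced by $\Psi_0$ is unipotent on $G_1$ and on $G'$. For every $k\geqslant1$, the map $\Psi_0^k-\id$ induces isogenies of $G_2$ and of $G''$.

\begin{claim}\label{cl:split}
The map $\Phi$ descends to rational self-maps $\Phi'$ of $G'$ and $\Phi''$ of $G''$. In characteristic $0$, the map $\Phi''$ is regular.
\end{claim}

\begin{proof}
Let $\theta\colon G\dra G'$ be $\Phi$ followed by the projection. For a component $D$ of $\dv\theta$, the weight in Proposition~\ref{prop:order} must be $1$. By Proposition~\ref{prop:divisor}, $D$ is pulled back under a $1$-quotient $\chi$ of some $\Psi^k$. Then $\chi_0\circ(\Psi_0^k-\id)=0$, so $\chi_0(G_2)=0$ and $G_2$ stabilizes $D$. Lemma~\ref{lem:equiv} gives a homomorphism $\varphi\colon G_2\to G'$, which intertwines the two actions of $\Psi_0$. Thus $\varphi\circ(\Psi_0-\id)^a=0$. So $\varphi=0$, and $\theta$ descends to $G'$.

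Now let $\theta\colon G\dra G''$ be $\Phi$ followed by the other projection. Here every component $D$ of $\dv\theta$ has weight greater than $1$. In particular, in characteristic $0$ there are no components. In general, $D$ is pulled back under a $q$-quotient $\chi$ of some $\Psi^k$, with $q>1$. The map
\[
(F_q-\id)^a\circ\chi_0=\chi_0\circ(\Psi_0^k-\id)^a
\]
vanishes on $G_1$, and $F_q-\id$ is an isogeny. So $\chi_0(G_1)=0$, and $G_1$ stabilizes $D$. The homomorphism $G_1\to G''$ of Lemma~\ref{lem:equiv} has its image in the finite kernel of $(\Psi_0-\id)^a$ on $G''$, so it is zero. Hence $\theta$ descends to $G''$.
\end{proof}

Thus $\Phi$ covers $\Phi'\times\Phi''$, and we may treat the factors separately.

\subsection{The unipotent factor}

We show that if $\Psi_0$ is unipotent, then $\Phi$ covers a periodic twist. The product of a periodic twist with a regular map is again a periodic twist, so this will finish the proof of part (a).

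Let $\pi$ be the universal quotient of $(\Psi,1)$, and let $H$ be the reduced identity component of $\ker\pi$. After increasing $m$, we have $\pi\circ\Psi=\pi$. The morphism $\delta(x)=\Psi(x)-x$ then maps $G$ into one coset $c+H$ in $\ker\pi$, and $\Psi^k(x)-x\in kc+H$. So, increasing $m$ again, we may assume that $\delta(G)\subset H$.

By Proposition~\ref{prop:order} and Lemma~\ref{lem:univ}(a), $H$ stabilizes the components of $\dv\Phi$. Hence $\Phi(x+y)=\Phi(x)+\varphi(y)$ for $y\in H$, and $\varphi(H)\subset H$ by Lemma~\ref{lem:univ}(c). Put $\psi=\Psi_0|_H=\varphi^m$. We have
\begin{equation}\label{eq:delta}
\delta(x+y)=\delta(x)+(\psi-1)(y),\qquad\delta\circ\Phi=\varphi\circ\delta.
\end{equation}
The second formula holds because $\Psi(\Phi(x))=\Phi(x+\delta(x))=\Phi(x)+\varphi(\delta(x))$.

Since $\psi-1$ is nilpotent, we can define elements of $\Q[\varphi]\subset\End(H)\otimes\Q$ by
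\[
\beta=\sum_{i\geqslant1}\binom{1/m}{i}(\psi-1)^{i-1},\qquad r=1+(\psi-1)\beta.
\]
Then $r$ is unipotent, and the corresponding identities of power series give
\begin{equation}\label{eq:binom}
r^m=\psi,\qquad(1+r+\dots+r^{m-1})\beta=1.
\end{equation}

We clear the denominators by an isogeny. The ring $\Z[\varphi,r]$ has a finite $\Z$-basis $a_1,\dots,a_s$. Choose $n\geqslant1$ such that all $na_i$ and $na_i\beta$ lie in $\End(H)$. Let $H'$ be the image of
\[
j=(na_1,\dots,na_s)\colon H\to H^s.
\]
Then $j\colon H\to H'$ is an isogeny, and $j\beta\colon H\to H'$ is a homomorphism. Multiplication by $\varphi$ and by $r$ is given in the basis $(a_i)$ by integer matrices. These matrices restrict to endomorphisms of $H'$, again written $\varphi$ and $r$, which are compatible with $j$.

On $G\times H'$ define
\[
\widetilde\Phi(x,z)=\bigl(\Phi(x),\varphi(z)\bigr),\qquad
\widetilde R(x,z)=\bigl(x,\ r(z)+(j\beta)(\delta(x))\bigr).
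\]
The map $\widetilde R$ is an automorphism of varieties, and it commutes with $\widetilde\Phi$ by \eqref{eq:delta}. Embed $H$ in $G\times H'$ by $\kappa(y)=(y,-j(y))$. Using \eqref{eq:delta} and $(\psi-1)\beta=r-1$, we find that
\[
\widetilde\Phi(w+\kappa(y))=\widetilde\Phi(w)+\kappa(\varphi(y)),\qquad
\widetilde R(w+\kappa(y))=\widetilde R(w)+\kappa(y).
\]
So the two maps descend to a rational map $\overline\Phi$ and an automorphism $R$ of
\[
\overline G=(G\times H')/\kappa(H).
\]
The map $\Phi$ covers $\overline\Phi$ through the isogeny $G\to\overline G$ induced by $x\mapsto(x,0)$. By \eqref{eq:binom},
\[
\widetilde R^m(x,z)=\bigl(x,\psi(z)+j(\delta(x))\bigr),\qquad
\widetilde\Phi^m(x,z)=\bigl(x+\delta(x),\psi(z)\bigr).
\]
These differ by $\kappa(\delta(x))$, so $R^m=\overline\Phi^m$. Hence $\sigma=\overline\Phi\circ R^{-1}$ commutes with $R$ and satisfies $\sigma^m=\id$. Thus $\overline\Phi=\sigma\circ R$ is a periodic twist.

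\subsection{The remaining factor in prime characteristic}

It remains to treat $\Phi''$ when $p>1$. We rename it $\Phi$. So no eigenvalue of $\Psi_*$ on $\Lambda=X_*(G)\otimes\Q$ is a root of unity. After increasing $m$, every eigenvalue that has a weight among its positive powers is itself a weight. Let $Q$ be the set of these eigenvalues; all of them exceed $1$. For $q\in Q$, let $\Lambda_q$ be the eigenspace. By our choice of $m$, we have $\Lambda_q=\ker(\Psi_*^k-q^k)$ for all $k\geqslant1$.

For $q\in Q$, let $\pi_q\colon G\to B_q$ be the universal quotient of $(\Psi,q)$, and let $\Theta_q$ be the map induced by $\Phi$ on $B_q$. By Lemma~\ref{lem:univ}(b), $L_q=\pi_q^*\overline{\F}_p(B_q)$.

For a valuation $\nu$ of $K(G)$ and a dominant map $\theta\colon G\dra G$, put $\nu_\theta=\nu\circ\theta^*$. Then $\nu_\theta(\theta')=\nu(\theta'\circ\theta)$ for any rational map $\theta'$ from $G$ to a semiabelian variety. Let
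\[
\cV_q=\{\nu:\ \nu_{\Psi^k}=q^k\nu\text{ for some }k\geqslant1\}.
\]
This set is stable under $\nu\mapsto\nu_\theta$ whenever $\theta$ commutes with an iterate of $\Psi$. If $\nu\in\cV_q$, then $\Psi_*^k\nu(\id)=\nu(\Psi^k)=q^k\nu(\id)$, so $\nu(\id)\in\Lambda_q$. Also, $\nu$ vanishes on $L_{q'}^\times$ for $q'\neq q$, because $q^k\nu(f)=(q')^k\nu(f)$ for $f\in L_{q'}^\times$ and suitable $k$.

Proposition~\ref{prop:order} and Lemma~\ref{lem:univ}(a) give the following.
\begin{itemize}
\item[$(*)$] If $\theta\colon G\dra G$ commutes with an iterate of $\Psi$ and $D$ is a component of $\dv\theta$, then there is $q\in Q$ such that $\ord_D\in\cV_q$, $\ord_D(\theta)\in\Lambda_q$ and $D=\pi_q^*E$.
\end{itemize}
The divisor $E$ is stable under a power of Frobenius, so it is defined over $\overline{\F}_p$.

Put $W_q=\Lambda_q\cap\ker(\pi_q)_*$, and let $S$ be the subtorus with $X_*(S)\otimes\Q=\bigoplus_qW_q$. For suitable $k$, the map $F_{q^k}$ acts on $X_*(B_q)$ as $q^k$. Hence
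\begin{equation}\label{eq:orth}
(\pi_q)_*\Lambda_{q'}=0\qquad(q'\neq q).
\end{equation}
So $S\subset\ker\pi_q$ for every $q\in Q$. By $(*)$ and Lemma~\ref{lem:equiv},
\[
\Phi(x+y)=\Phi(x)+\varphi(y)\qquad(y\in S).
\]
The homomorphism $\varphi$ commutes with $\Psi_0$, and its image lies in $\ker\pi_q$ because $\pi_q\circ\Phi=\Theta_q\circ\pi_q$. So $\varphi$ preserves $S$ and each $W_q$, and $\varphi^m=q$ on $W_q$. From now on we use the same letter for an endomorphism and for its action on cocharacters.

We work in the $\Q$-vector space
\[
\mathcal G=\bigl(G(K(G))/G(K)\bigr)\otimes\Q,
\]
on which $\dv$ and all valuations are defined. It contains $\End(G)\otimes\Q$. An element $f\otimes\lambda$ of $K(G)^\times\otimes X_*(G)$ defines the element $\lambda\circ f$ of $\mathcal G$, and we extend this linearly to $K(G)^\times\otimes\Lambda$.

\begin{claim}\label{cl:sum}
For every $j\geqslant0$, we can write
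\begin{equation}\label{eq:sum}
\Phi^j=R_j+\sum_{q\in Q}w_{j,q}\quad\text{in }\mathcal G,
\end{equation}
with $R_j\in\End(G)\otimes\Q$ and $w_{j,q}\in L_q^\times\otimes\Lambda_q$. Moreover, $R_j=\varphi^j$ on each $W_q$.
\end{claim}

\begin{proof}
By $(*)$, we have $\dv\Phi^j=\sum_q\Delta_q$, where $\Delta_q$ has coefficients in $\Lambda_q$. Fix $q$, and let $\eta\in X^*(T)$ vanish on $\Lambda_{q'}$ for all $q'\neq q$. Then $\eta(\Delta_q)=\eta(\dv\Phi^j)$. This is the divisor of the rational section of $(\rho\circ\Phi^j)^*P_\eta^{-1}$ given by composing $\eta$-eigenfunctions with $\Phi^j$. The map $\rho\circ\Phi^j$ is regular and factors through $\rho$. So the class of $\eta(\Delta_q)$ lies in $\rho^*\Pic^0(A)$.

On the other hand, $\eta(\Delta_q)=\pi_q^*E$ for a divisor $E$ defined over $\overline{\F}_p$. By (F3) over $\overline{\F}_p$, the class of $E$ comes from a line bundle $M$, defined over $\overline{\F}_p$, on the abelian quotient $A_q$ of $B_q$. By (F3) for $G$, the pull-back of $M$ under the surjection $A\to A_q$ lies in $\Pic^0(A)$. Hence $M$ is numerically trivial, so it lies in the torsion group $A_q^\vee(\overline{\F}_p)$. Thus a positive multiple of $\eta(\Delta_q)$ is the divisor of a function in $L_q^\times$.

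The characters $\eta$ considered here span the dual of $\Lambda_q$. Therefore $\Delta_q=\dv w_{j,q}$ for some $w_{j,q}\in L_q^\times\otimes\Lambda_q$. The element $R_j=\Phi^j-\sum_qw_{j,q}$ has divisor $0$, so it lies in $\End(G)\otimes\Q$ by Lemma~\ref{lem:div}(a) and (F1). The last assertion holds because all functions in the fields $L_q$ are $S$-invariant.
\end{proof}

For each $q\in Q$, fix a linear projection $e_q\colon\Lambda\to W_q$.

\begin{claim}\label{cl:val}
For every $j\geqslant0$ and $q\in Q$, there is $u_{j,q}\in L_q^\times\otimes W_q$ such that
\begin{equation}\label{eq:val}
e_q\,\nu(\Phi^j)=\varphi^je_q\,\nu(\id)+\nu(u_{j,q})\qquad\text{for all }\nu\in\cV_q.
\end{equation}
\end{claim}

\begin{proof}
By \eqref{eq:sum}, the left side equals $e_qR_j\,\nu(\id)+\nu(e_qw_{j,q})$. The linear map
\[
e_qR_j-\varphi^je_q\colon\Lambda_q\to W_q
\]
kills $W_q$, so it factors through $(\pi_q)_*$. Since $B_q$ is defined over a finite field, its extension classes are torsion. So the characters $B_q\to\Gm$ defined over $\overline{\F}_p$ span the dual of $X_*(B_q)\otimes\Q$. Our linear map therefore has the form
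\[
v\mapsto\sum_i(c_i\circ\pi_q)_*(v)\,\lambda_i,
\]
with such characters $c_i$ and with $\lambda_i\in W_q$. Now $c_i\circ\pi_q\in L_q^\times$, and $\nu(c_i\circ\pi_q)=(c_i\circ\pi_q)_*\nu(\id)$. So we may take
\[
u_{j,q}=e_qw_{j,q}+\sum_i(c_i\circ\pi_q)\otimes\lambda_i.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:class}}

Put
\[
u=\frac1m\sum_{q\in Q}\ \sum_{j=0}^{m-1}\varphi^{-j}u_{j,q}.
\]
Write $u=\frac1n\sum_if_i\otimes\lambda_i$, where each $f_i\in L_{q_i}$ is non-constant and each $\lambda_i$ is a non-zero cocharacter of $S$ lying in $W_{q_i}$. Constant functions can be discarded, since those in $L_q^\times$ are roots of unity.

We first remove the denominator $n$. By Lemma~\ref{lem:equiv}, $\Phi$ descends to $G/S[n]$. The maps $\pi_q$ factor through this group and remain the universal quotients. The isogeny $G\to G/S[n]$ identifies the spaces $\Lambda_q$, $W_q$ and $\End(G)\otimes\Q$, and the fields $L_q$, with their counterparts. The identities \eqref{eq:sum} descend, so the proof of Claim~\ref{cl:val} gives \eqref{eq:val} on $G/S[n]$ with the same $u_{j,q}$. Each $\lambda_i/n$ is a cocharacter of $G/S[n]$. After replacing $G$ by $G/S[n]$, we may thus assume that $n=1$.

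Define
\[
h(x)=x+\sum_i\lambda_i(f_i(x)),\qquad\Phi_2=h\circ\Phi\circ h^{-1}.
\]
The $f_i$ are $S$-invariant, so $h$ is the composition of the maps $x\mapsto x+\lambda_i(f_i(x))$. For sufficiently divisible $k$, these are shears of $\Psi^k$, attached to the resonances $(\pi_{q_i},\lambda_i)$. Hence
\[
\Phi_2^{mk}=\Psi^k,\qquad\pi_q\circ\Phi_2=\Theta_q\circ\pi_q.
\]
It remains to show that $\Phi_2$ is of Frobenius type.

For $\nu\in\cV_q$, formula \eqref{eq:val} and the definition of $u$ give
\[
e_q\,\nu(h)=\frac1m\sum_{j=0}^{m-1}\varphi^{-j}e_q\,\nu(\Phi^j).
\]
The summand has period $m$ in $j$. Indeed, $\nu(\Phi^j)=\nu_{\Phi^j}(\id)$ lies in $\Lambda_q$, so $\nu(\Phi^{j+m})=q\,\nu(\Phi^j)$, while $\varphi^m=q$ on $W_q$. Applying the displayed formula to $\nu_{\Phi^i}$ therefore yields
\[
e_q\,\nu(h\circ\Phi^i)=\varphi^ie_q\,\nu(h).
\]
Replacing $\nu$ by $\nu_{h^{-1}}$, we obtain
\begin{equation}\label{eq:straight}
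e_q\,\nu(\Phi_2^i)=\varphi^ie_q\,\nu(\id)\qquad(\nu\in\cV_q,\ i\geqslant0).
\end{equation}

Let $S'$ be the subtorus with
\[
X_*(S')\otimes\Q=\bigoplus_{q\in Q}(\Lambda_q\cap\ker e_q),
\]
and let $\gamma\colon G\to G/S'$ be the projection. The subtorus $S'$ is stable under $\Psi_0$, so $\Psi$ induces a regular self-map $\overline\Psi$ of $G/S'$. Let $D$ be a component of $\dv\Phi_2^i$, and let $q$ be as in $(*)$. Since $\ord_D(\id)=0$, formula \eqref{eq:straight} shows that $\ord_D(\Phi_2^i)\in\Lambda_q\cap\ker e_q$. By Lemma~\ref{lem:div}, the map $\gamma\circ\Phi_2^i$ is regular for every $i$.

Consequently
\[
\varpi=(\gamma\circ\Phi_2^i)_{0\leqslant i<mk}\colon G\to(G/S')^{mk}
\]
is a morphism. It intertwines $\Phi_2$ with the regular map
\[
(z_0,\dots,z_{mk-1})\mapsto\bigl(z_1,\dots,z_{mk-1},\overline\Psi^k(z_0)\bigr).
\]
Its image $C$ is a coset of a semiabelian subvariety, and we choose an origin on it. So $\Phi_2$ descends along $\varpi\colon G\to C$ to a regular map. Along $\pi_q$ it descends to $\Theta_q$, which has a Frobenius map as an iterate.

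Finally, $\ker\varpi\subset S'$. By \eqref{eq:orth} and the definition of $W_q$, the maps $(\pi_q)_*$ are jointly injective on $X_*(S')$. Hence
\[
\bigl(\varpi,(\pi_q)_{q\in Q}\bigr)\colon G\to C\times\prod_{q\in Q}B_q
\]
is finite, and $\Phi_2$ is of Frobenius type. Since $\Phi=h^{-1}\circ\Phi_2\circ h$, this completes the proof of Theorem~\ref{thm:class}. \qed

\end{document}
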